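\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Problem}{Problem}
\newtheorem{Notation}{Notation}[section]
\newcommand{\bV}{\mathbf V}
\newcommand{\wF}{\widehat F}
\newcommand{\mG}{\mathcal G}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\malcev}{\mathbin{\text{\textcircled{$\scriptstyle m$}}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Varieties with the Ribes--Zalesski\u\i\ property]{Varieties of finite groups\\ with the Ribes--Zalesski\u\i\ property}
\author{Claude}
\date{Autonomous unpublished manuscript}
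\subjclass[2020]{20E18, 20E10, 20E22, 20M07}
\keywords{profinite topology, profinite graph, variety of finite groups, wreath product}

\begin{abstract}
A non-trivial variety of finite groups is shown to be arboreous if and only if it is locally extensible, and to be Hall if and only if it is freely indexed. Both classes are described in terms of wreath products. The main step shows that a Hall variety generated by groups with trivial solvable radical contains every extension of a $2$-group by one of its members.
\end{abstract}
\maketitle

\section{Introduction}

Ribes and Zalesski\u\i\ \cite{RZ} proved that products of finitely generated subgroups of a free group are closed in the profinite topology; the case of one factor is a theorem of M.~Hall. For which varieties $\bV$ of finite groups do these theorems hold in the pro-$\bV$ topology? Auinger and Steinberg \cite{AS1} turned this into a question of geometry. Hall's theorem holds for all $\bV$-extendible subgroups exactly if $\bV$ is \emph{Hall}, and the product theorem holds for them exactly if $\bV$ is \emph{arboreous}. Both conditions require the Cayley graphs of the free pro-$\bV$ groups to resemble trees. They also describe the solutions of two much studied equations of finite monoid theory \cite{AS1,AS2}; see the survey \cite{Almeida}.

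The geometric conditions do not say which finite groups $\bV$ must contain. Two sufficient conditions of an algebraic kind are known: \emph{locally extensible} varieties are arboreous, and \emph{freely indexed} varieties, whose free profinite groups satisfy Schreier's rank formula \cite{LD}, are Hall. The converses were proved for varieties of supersolvable groups in \cite{AS3}; see also \cite{Shusterman}. Auinger and Bors \cite{AB} showed that both converses fail for formations, and they record the problem for varieties, which goes back to \cite{AS1,AS2,AS3}, as open.

We prove both converses for all varieties. A non-trivial variety $\bV$ is arboreous if and only if for every $G\in\bV$ there is a prime $p$ with $C_p\wr G\in\bV$, and this is equivalent to local extensibility (Theorem \ref{arboreous}). It is Hall if and only if it contains a twisted wreath product over each of its members, and this is equivalent to being freely indexed (Theorem \ref{hall}).

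The main obstacle is formed by the non-abelian chief factors: in \cite{AB}, alternating groups alone produce tree-like graphs. It is removed in Section \ref{nonsolvable}. There we show, using the classification of finite simple groups, that a Hall variety either contains $C_2\wr G$ along with each member $G$, or admits a non-trivial profinite word all of whose values lie in solvable normal subgroups. In Section \ref{wreath} such a word is used to construct the wreath products from cocycles. Section \ref{prelim} contains the preliminaries, and Section \ref{geometry} extracts the two consequences of the geometric conditions that we need.

\section{Preliminaries}\label{prelim}

Groups act on the right. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and longer commutators are left-normed. For profinite groups, subgroups are closed, generation is topological, and morphisms, actions and cocycles are continuous. Alphabets and modules are finite.

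\subsection{Varieties and Cayley graphs}
A \emph{variety} is a class of finite groups closed under subgroups, quotients and finite direct products. Throughout, $\bV$ is a non-trivial variety and $\wF(A)$ is the free pro-$\bV$ group on $A$. The Cayley graph $\Gamma(G)$ of an $A$-generated profinite group $G$ has vertex set $G$ and an edge $(g,a)$ from $g$ to $ga$ for all $g\in G$, $a\in A$. Subgraphs are closed, and a profinite graph is \emph{connected} if all its finite quotients are.

\begin{Def}
The variety $\bV$ has one of the following properties if the stated condition holds for every alphabet $A$ with $|A|\ge2$.
\begin{enumerate}
\item \emph{Hall}: a connected subgraph of $\Gamma(\wF(A))$ containing the endpoints of a finite reduced path contains the path.
\item \emph{Arboreous}: any two vertices of $\Gamma(\wF(A))$ lie in a smallest connected subgraph.
\item \emph{Freely indexed}: every $A$-generated $G\in\bV$ is a canonical quotient of an $A$-generated $H\in\bV$ such that $\ker(H\onto G)$ needs $|G|(|A|-1)+1$ generators.
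\item \emph{Locally extensible}: for every $A$-generated $G\in\bV$ there is a finite simple group $S$ such that $\bV$ contains $G^{A,S}$, the largest $A$-generated extension of a direct power of $S$ by $G$.
\end{enumerate}
\end{Def}

The implications
\begin{equation}\label{known}
\text{locally extensible}\Rightarrow\text{arboreous}\Rightarrow\text{Hall}\Leftarrow\text{freely indexed}
\end{equation}
are known \cite{AS1,AS3,Auinger}; see \cite[Section 3.3]{AB}. A finitely generated subgroup of a free group is \emph{$\bV$-extendible} if its Stallings automaton embeds in a finite permutation automaton with transition group in $\bV$.

\subsection{Admissible actions and wreath products}
An action of a pro-$\bV$ group $U$ on a finite group $M$ is \emph{admissible} if $M\rtimes U$ is pro-$\bV$. This property passes to subgroups of $U$ and to invariant sections of $M$. If $M\unlhd H\in\bV$ and $\varphi\colon U\to H$ is a morphism, then the resulting action on $M$ is admissible, since $um\mapsto(\varphi(u)m,u)$ embeds $M\rtimes U$ in $H\times U$. The same therefore holds for actions on chief factors of $H$.

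Let $U\onto G$ be a morphism of finite groups with kernel $D$, and let $V$ be a non-zero $\Fp D$-module for some prime $p$. We call $(\Ind_D^UV)\rtimes U$ a \emph{twisted wreath product over $G$} (compare \cite{Neumann}). For $D=1$ and $V=\Fp$ it is $C_p\wr G=\Fp G\rtimes G$. If $U'\le U$, then $\Ind_D^UV$ contains $\Ind_{D\cap U'}^{U'}V$. Hence a twisted wreath product over $G$ contains one over each subgroup of $G$. Note also that $C_p\wr G'$ is a section of $C_p\wr G$ whenever $G'$ is a section of $G$.

\subsection{Cocycles}
Let $E\unlhd H$ and let $M$ be an $H$-module. A \emph{cocycle} is a map $\delta\colon E\to M$ with $\delta(ee')=\delta(e)e'+\delta(e')$. Its zeros form a subgroup. The cocycles $e\mapsto ve-v$ are the \emph{coboundaries}. The group $H$ acts on the cocycles by $\delta^h(e)=\delta(heh^{-1})h$, and
\begin{equation}\label{inner}
\delta^h(e)=\delta(e)+\delta(h)e-\delta(h)\qquad\text{for }h\in E.
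\end{equation}
The following two facts are standard.

\begin{Lemma}\label{cocycles}
Let $H$ be a finite group and $E\unlhd H$.
\begin{enumerate}
\item Let $M\le E$ be an abelian minimal normal subgroup of $H$, and let $K<E$ satisfy $KM=E$. Then there are an irreducible $E$-submodule $V$ of $M$ and a non-zero cocycle $E\to V$ which vanishes on $K$.
\item Let $M$ be an irreducible $\Fp H$-module on which some solvable normal subgroup $P\le E$ of $H$ acts non-trivially. Then every cocycle $E\to M$ which vanishes on $Z=C_E(M)$ is a coboundary.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By Clifford's theorem there is an $E$-morphism $\lambda$ of $M$ onto an irreducible submodule $V$ which kills the proper submodule $K\cap M$. Take the cocycle $km\mapsto\lambda(m)$.

(2) A minimal normal subgroup of $H/Z$ inside $PZ/Z$ has prime power order and no non-zero fixed vector. So its order is prime to $p$, and the inflation--restriction sequence gives $H^1(E/Z,M)=0$.
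\end{proof}

\subsection{Non-abelian chief factors}
A finite group is \emph{semisimple} if it is a direct product of non-abelian simple groups, its \emph{simple factors}. We call $G$ \emph{monolithic} if it has a unique minimal normal subgroup $\soc G$ and this is non-abelian. We use three consequences of the classification. In them, $S$ is a non-abelian finite simple group.
\begin{enumerate}
\item[(S1)] $\Aut S/\Inn S$ is solvable.
\item[(S2)] $S$ has a conjugacy class of involutions which is invariant under $\Aut S$ \cite[Lemma 12.1]{FGS}.
\item[(S3)] If $\bV$ does not contain all finite groups, then there is $d$ such that every $S\in\bV$ embeds in $\mathrm{GL}_d$ over some finite field.
\end{enumerate}
For (S3), note that such a $\bV$ contains only finitely many alternating groups, so that its groups of Lie type have bounded rank.

Let $T$ be a non-abelian minimal normal subgroup of a finite group $L$, and let $\pi\colon H\onto L$ with $H$ profinite. Since $T$ is perfect, taking commutators gives the following rule.
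\begin{enumerate}
\item[(R0)] If two subgroups of $H$ normalize each other and their images contain $T$, then the image of their intersection contains $T$.
\end{enumerate}
By compactness there is a smallest normal subgroup $R(H)$ of $H$ whose image contains $T$. It is perfect, its image equals $T$, and it has two further properties.
\begin{enumerate}
\item[(R1)] If $N\le H$ is normalized by $R(H)$ and $\pi(N)\ge T$, then $N\ge R(H)$.
\item[(R2)] A surjective morphism $H'\onto H$ maps $R(H')$ onto $R(H)$.
\end{enumerate}
For (R1), apply (R0) first to $N$ and $R(H)$ and then to the $H$-conjugates of $N\cap R(H)$. Property (R2) is immediate from minimality.

Given $\pi\colon H\onto L^m$, we write $T_b$ for the copy of $T$ in the $b$th coordinate and $R_b(H)$ for the subgroup belonging to $T_b$. A normal subgroup of $L^m$ contains $T_b$ as soon as its $b$th projection contains $T$. Hence $R_b(H)$ depends only on the $b$th coordinate of $\pi$.

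\section{Geometry of Cayley graphs and conjugates of letters}\label{geometry}

\begin{Notation}\label{setup}
Let $A,B$ be disjoint non-empty alphabets, let $\mG=\wF(A\cup B)$ and $Y=\wF(B)\le\mG$. Let $\pi$ be a morphism of $\mG$ onto a finite group with $\pi(A)=1$. We put $E=\ker\pi$, $Y_0=Y\cap E$ and
\[
X=\langle Y_0,A\rangle,\qquad K=\langle Y_0,\ a^y: a\in A,\ y\in Y\setminus Y_0\rangle .
\]
\end{Notation}
The subgroup $\langle X,K\rangle$ is normal and has index at most $|Y:Y_0|$. So it is equal to $E$.

\begin{Lemma}\label{independence}
\begin{enumerate}
\item If $\bV$ is Hall, then no letter of $A$ lies in $K$.
\item If $\bV$ is arboreous, then $X\cap K=Y_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In $\Gamma(\pi(\mG))$ the letters of $A$ label loops. Let $\Theta$ be obtained by deleting the $A$-loops at $1$, and $\Xi$ by deleting all other $A$-loops. Let $\widetilde\Theta\subseteq\Gamma(\mG)$ be the closure of the union of all paths which start at $1$ and project into $\Theta$, and define $\widetilde\Xi$ likewise. These are connected subgraphs projecting into $\Theta$ and $\Xi$. A dense subgroup of $K$ consists of values of words which label closed paths at $1$ in $\Theta$. Hence $K\subseteq\widetilde\Theta$, and similarly $X\subseteq\widetilde\Xi$.

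For $a\in A$ the edge $(1,a)$ is not in $\widetilde\Theta$, which proves (1). In (2), let $u\in X\cap K$. The smallest connected subgraph containing $1$ and $u$ lies in $\widetilde\Xi\cap\widetilde\Theta$, so all its edges are labeled by letters of $B$. Thus $u\in\langle B\rangle$ in every finite quotient of $\mG$, and $u\in Y\cap E=Y_0$.
\end{proof}

\begin{Cor}\label{closures}
Let $\bV$ be Hall and let $x_1,\dots,x_r\in\wF(B)$ be non-trivial. For some $B'\supseteq B$, the normal closures of $x_1,\dots,x_r$ in $\wF(B')$ have non-trivial intersection.
\end{Cor}
\begin{proof}
By induction it suffices to treat two elements $x,y$, and we may assume $xy\ne1$. Take $A=\{t\}$ and choose $\pi$ such that $x,y,xy\notin Y_0$. The element $[t,x,y]=(t^x)^{-1}\,t\,(t^y)^{-1}t^{xy}$ lies in both normal closures. It is non-trivial because $t\notin K$.
\end{proof}

\section{Non-solvable varieties}\label{nonsolvable}

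The aim of this section is Theorem \ref{radical}. Its proof plays two facts against each other. If many of the groups $R_b$ move the same simple factor of a semisimple group, then a wreath product appears. On the other hand, the Hall property forces the groups $R_b$ to have a non-trivial common element.

\subsection{Permutation groups}
In this subsection all groups are finite, and $T$ is a non-abelian minimal normal subgroup of $L$.

\begin{Lemma}\label{support}
Let $\pi\colon H\onto L$, and let $H$ act transitively on $\Omega$ so that $R=R(H)$ acts non-trivially. Let $Z\le R$ be such that $\pi(Z)$ projects non-trivially to every simple factor of $T$. Then $Z$ moves at least $|\Omega|/|T|$ points.
\end{Lemma}
\begin{proof}
By (R1) the normal closure of $Z$ in $R$ is $R$. So $Z$ acts non-trivially on every set on which $R$ does. We may replace $\Omega$ by a smallest quotient $H$-set on which $R$ acts non-trivially. Let bars denote images in $\mathrm{Sym}(\Omega)$, and let $M\le\overline R$ be a minimal normal subgroup of $\overline H$. By minimality $R$ preserves every $M$-orbit $\Sigma$. As $|\Sigma|>1$, the group $Z$ acts non-trivially on $\Sigma$. We show that it moves at least $|\Sigma|/|T|$ points of $\Sigma$.

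If $M$ is abelian, then it induces a regular group on $\Sigma$. The fixed points of $Z$, if there are any, form a coset of a proper subgroup. So $Z$ moves at least half of $\Sigma$.

Suppose that $M$ is non-abelian and $R$ normalizes all its simple factors. Since $R$ is perfect, (S1) gives $\overline R=M\times C_{\overline R}(M)$. Let $N$ be the preimage of the second factor in $R$. Then $R/N\cong M$ is a chief factor of $H$, and $\pi(N)=1$ by the minimality of $R$. Hence $M\cong T$ and $|\Sigma|\le|T|$, which suffices.

In the remaining case $R$ normalizes no simple factor of $M$, because $R\unlhd H$. The factors acting non-trivially on $\Sigma$ form an $R$-invariant set. So one of them, say $S$, satisfies $S^z\ne S$ for some $z\in Z$. All $S$-orbits in $\Sigma$ are non-trivial. We claim that $z$ fixes at most three quarters of each of them. If $z$ fixes $\sigma$, then it fixes $\sigma s$ exactly for the elements $s$ of
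\[
I=\{s\in S:\sigma s^z=\sigma s\}.
\]
Since $S^z$ centralizes $S$, the elements of $I$ normalize the stabilizer $S_\sigma$. If $S_\sigma\ne1$, this gives $|I|\le|S|/2$. Let $S_\sigma=1$. Whenever $s,u,su\in I$, we have
\[
\sigma su=\sigma s^zu^z=\sigma su^z=\sigma u^zs=\sigma us,
\]
so $su=us$. As in the classical argument for automorphisms inverting many elements, $|I|>\frac34|S|$ would force every $s\in I$ to commute with more than half of $S$. Then $I$ would be central, which is absurd.
\end{proof}

\begin{Prop}\label{regular}
Let $G$ be monolithic and let $\eta\colon L\onto G$ kill every element which normalizes all simple factors of $T$. Then the following holds for large $m$. Suppose that $\pi\colon H\onto L^m$ and that $H$ acts transitively on $\Omega$, with all $R_b(H)$ acting non-trivially. Then there are $U\le H$ and $\psi\colon U\onto G$ such that $\ker\psi$ contains the stabilizer in $U$ of some point of $\Omega$.
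\end{Prop}
\begin{proof}
The conclusion can be pulled back from a subgroup acting on one of its orbits. It can also be pulled back from a quotient group $H/N$ acting on the set $\Omega/N$ of $N$-orbits. In three steps we use such reductions to reach an action of a direct power. We shall use twice that the orbits of two commuting subgroups of coprime orders meet in at most one point.

\emph{Step 1: making the kernel nilpotent.}
Choose $Y\le H$ minimal such that $\pi(Y)=L^m$ and $\pi(Y_b)=T_b$ for all $b$, where $Y_b=Y\cap R_b(H)$. Let $\Phi=Y\cap\ker\pi$ and let $Q$ be a Sylow subgroup of $\Phi$. By the Frattini argument, $\pi(N_Y(Q))=L^m$. Since $[Y_b,\Phi]\le Y_b\cap\Phi$, the group $Y_b$ normalizes $Q(Y_b\cap\Phi)$, and the same argument gives $Y_b=N_{Y_b}(Q)(Y_b\cap\Phi)$. By minimality $N_Y(Q)=Y$. Thus $\Phi$ is nilpotent.

Lemma \ref{support} applies to $Z=R_b(Y)\le R_b(H)$ for each $b$. By averaging, some point is moved by at least $m/|T|$ of the groups $R_b(Y)$. Let $\Omega_1$ be its $Y$-orbit.

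\emph{Step 2: making the kernel prime to $q$.}
Take two distinct primes dividing $|T|$, and the corresponding Sylow subgroups of $\Phi$. An element which preserves all orbits of both of them acts trivially. So for one of these primes, $q$, at least $m/(2|T|)$ of the $R_b(Y)$ act non-trivially on $\Omega_2=\Omega_1/\Phi_q$. We replace $Y$ by $Y/\Phi_q$, using (R2). Now $|\Phi|$ is prime to $q$.

\emph{Step 3: removing the kernel.}
Let $Q_0$ be a Sylow $q$-subgroup of $T$ and $P=N_L(Q_0)$. Since $L=PT$, the group $P$ is transitive on the simple factors of $T$, and $\eta(P)=G$. Let $W$ be the smallest normal subgroup of $P$ with $\eta(W)\ge\soc G$. It is perfect, and it lies in the normal closure in $P$ of every $x\in P\setminus\ker\eta$. It moves some simple factor of $T$, so $Z=[Q_0,W]\le Q_0\cap W$ is non-trivial. Being normal in $P$, the group $Z$ projects non-trivially to every simple factor of $T$.

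Let $Q$ be a Sylow $q$-subgroup of the preimage of $Q_0^m$ in $Y$. Then $\pi$ maps $Q$ isomorphically onto $Q_0^m$ and maps $N=N_Y(Q)$ onto $P^m$. Moreover, $N\cap\Phi$ centralizes $Q$. Let $Z_b\le Q$ correspond to the copy of $Z$ in the $b$th coordinate. It is a $q$-subgroup of $R_b(Y)\Phi$ and hence lies in $R_b(Y)$. By Lemma \ref{support} and averaging, at least $m/(2|T|^2)$ of the $Z_b$ act non-trivially on one $N$-orbit $\Omega_3\subseteq\Omega_2$. By coprimality they act non-trivially on $\Omega_4=\Omega_3/(N\cap\Phi)$ as well.

Thus $\Omega_4$ is a transitive $P^m$-set. Write $P_b$ and $W_b$ for the copies of $P$ and $W$ in the $b$th coordinate. The set $I$ of those $b$ for which $W_b$ acts non-trivially on $\Omega_4$ has at least $m/(2|T|^2)$ elements.

\emph{Step 4: choosing a diagonal.}
Fix $\omega\in\Omega_4$ and let $x_1,\dots,x_n$ be the elements of $P\setminus\ker\eta$. Consider a product $P'$ of fewer than $n$ of the groups $P_b$. Each $W_b$ is normal in $P^m$, so it preserves either all $P'$-orbits or none. The groups $W_b$ with $b\in I$ which preserve them induce non-trivial perfect groups on $\omega P'$. These groups commute with each other and are therefore distinct. As $|\omega P'|\le|L|^{|L|}$, their number is bounded in terms of $|L|$.

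So if $m$ is large, we can successively choose indices, which we rename $1,\dots,n$, such that for each $j\le n$
\[
W_j\text{ does not preserve the orbit }O_j=\omega P_1\cdots P_{j-1}.
\]
For $j=n,n-1,\dots,1$ we define morphisms $\varphi_j\colon P\to P_j$ such that the element $\varphi_n(x_j)\cdots\varphi_j(x_j)$ does not preserve $O_j$. If $\varphi_n(x_j)\cdots\varphi_{j+1}(x_j)$ already moves $O_j$, let $\varphi_j$ be trivial. Otherwise we use that some conjugate of $x_j$ in $P_j$ moves $O_j$, and we let $\varphi_j$ be the corresponding conjugation.

Put $\varphi=\varphi_1\cdots\varphi_n\colon P\to P^m$. Since $P_1,\dots,P_{j-1}$ preserve $O_j$, the element $\varphi(x_j)$ moves $O_j$, and so it moves $\omega$. In particular $\ker\varphi\le\ker\eta$. Hence $\eta$ induces a morphism $\varphi(P)\onto G$, and its kernel contains the stabilizer of $\omega$.
\end{proof}

\subsection{Bounded pairs}

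\begin{Def}
Let $T$ be a non-abelian minimal normal subgroup of $L\in\bV$. The pair $(L,T)$ is \emph{bounded} if there is $k$ with the following property: whenever $Y\in\bV$ maps onto $L^k$ and acts admissibly on a semisimple group $M$, every simple factor of $M$ is normalized by one of $R_1(Y),\dots,R_k(Y)$.
\end{Def}

\begin{Prop}\label{bounded exists}
If $G\in\bV$ is monolithic and $C_2\wr G\notin\bV$, then there is a bounded pair.
\end{Prop}
\begin{proof}
We may assume that $(G,\soc G)$ is not bounded. Taking $k=1$, we find $Y'\in\bV$, a morphism $\eta\colon Y'\onto G$ and an admissible action of $Y'$ on a semisimple group in which $R(Y')$ moves some simple factor. Let $T$ be the product of the conjugates of this factor, and let $L=T\rtimes Y'\in\bV$. The kernel of the action of $Y'$ on the simple factors of $T$ does not contain $R(Y')$, so its image in $G$ is trivial. Thus $L\onto Y'\onto G$ satisfies the hypothesis of Proposition \ref{regular}.

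Suppose that $(L,T)$ is not bounded either. Applying that proposition to an orbit of simple factors, we obtain $\psi\colon U\onto G$ and an admissible action of $U$ on a semisimple group $M=S_1\times\dots\times S_l$ with $N_U(S_1)\le\ker\psi$. We may assume that $U$ is transitive on the factors. Choose an involution $z_1\in S_1$ as in (S2), and $U$-conjugates $z_i\in S_i$ of it. If $u\in U$ and $S_i^u=S_j$, then $z_i^u$ is conjugate to $z_j$ in $S_j$. So the stabilizer $U^*$ of the set $\{z_1,\dots,z_l\}$ in $M\rtimes U$ maps onto $U$.

The normal subgroup $\langle z_1,\dots,z_l\rangle$ of $U^*$ is the permutation module over $\mathbb F_2$ on the simple factors. The map $S_1^u\mapsto\psi(u)$ shows that it has the quotient $\mathbb F_2G$. Hence $C_2\wr G\in\bV$, a contradiction.
\end{proof}

\begin{Lemma}\label{centralize}
Let $(L,T)$ be bounded and suppose that $\bV$ does not contain all finite groups. Then there is $n$ with the following property. If $\pi\colon Y\onto L^m$ and $Y\in\bV$ acts admissibly on a semisimple group, then each simple factor $S'$ of that group is centralized by all but at most $n-1$ of the $R_b(Y)$.
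\end{Lemma}
\begin{proof}
Fewer than $k$ of the $R_b(Y)$ fail to normalize $S'$. Let $I$ be the set of those $b$ for which $R_b(Y)$ normalizes but does not centralize $S'$, and let $P=\prod_{b\in I}R_b(Y)$. By (R1), the normal subgroup $\pi(C_P(S'))$ of $\prod_{b\in I}T_b$ contains no $T_b$. So $P/C_P(S')$ has the quotient $S^{|I|}$, where $S$ is a simple factor of $T$. Being perfect, $P/C_P(S')$ embeds in $S'$ by (S1).

Embed $S'$ in $\mathrm{GL}_d$ as in (S3), and take a prime $q$ dividing $|S|$ and different from the characteristic. Some $q$-subgroup of $S'$ maps onto $C_q^{|I|}$. It is monomial over the algebraic closure, so it can be generated by $d+d!$ elements. Hence $|I|\le d+d!$.
\end{proof}

The next lemma is in the spirit of Scott's lemma on subdirect products. A \emph{frame} of a finite group is an enumeration of its elements. A group acting on a semisimple group permutes the frames of the simple factors, and the stabilizer of a frame is the centralizer of its factor.

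\begin{Lemma}\label{cover}
Let $E=N_0>N_1>\dots>N_l=M>N_{l+1}=1$ be the lower part of a chief series of a finite group, with $M$ non-abelian. Let $\Delta$ be the set of all frames of the simple factors of all non-abelian $N_i/N_{i+1}$. If $K\le E$ has the same orbits on $\Delta\times\Delta$ as $E$, then $M\le K$.
\end{Lemma}
\begin{proof}
Let $S$ be a simple factor of $M$, let $P=N_K(S)$, and let $\rho\colon P\to\Aut S$ be the natural map. The group $S$ centralizes every other simple factor $S'$ occurring in the series. So the hypothesis implies that $\rho(P)$ and all the groups $\rho(C_P(S'))$ contain $\Inn S$.

Let $i$ be maximal such that $Q=P\cap N_i$ satisfies $\rho(Q)\ge\Inn S$. The normal subgroup $\rho(P\cap N_{i+1})$ of $\rho(P)$ is then trivial. In particular, $N_i/N_{i+1}$ is non-abelian. For each of its simple factors $S'\ne S$, the groups $Q$ and $C_P(S')$ normalize each other. By (R0) we get $\rho(C_Q(S'))\ge\Inn S$. By (R0) again, the intersection $Q_0$ of $Q$ and all these $C_Q(S')$ satisfies $\rho(Q_0)\ge\Inn S$. If $i<l$, then $Q_0\le N_{i+1}$, which is impossible. So $i=l$ and $Q_0\le S$, whence $S=Q_0\le K$.
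\end{proof}

\subsection{Words with values in the solvable radical}
A \emph{radical word} for $\bV$ is a non-trivial element $w$ of some $\wF(A)$ such that every morphism from $\wF(A)$ to a group $H\in\bV$ sends $w$ into the solvable radical of $H$. In other words, $w$ is a law in all members of $\bV$ with trivial solvable radical. So a radical word exists if and only if these members do not generate $\bV$. Every value of a radical word in a pro-$\bV$ group has prosolvable normal closure.

\begin{Prop}\label{word}
Let $\bV$ be a Hall variety which does not contain all finite groups. If there is a bounded pair $(L,T)$, then there is a radical word.
\end{Prop}
\begin{proof}
Take $n\ge2$ as in Lemma \ref{centralize}. We claim that there is $H\in\bV$ with $H\onto L^n$ and $[R_1(H),\dots,R_n(H)]\ne1$.

Granting this, choose $\wF(A)\onto H$. By (R2) the groups $R_b(\wF(A))$ have a common element $w\ne1$. Let $\varphi\colon\wF(A)\to H'\in\bV$ be any morphism, and let $Y$ be the image of $\wF(A)$ in $H'\times L^n$. Then $Y$ acts admissibly on the chief factors of $H'$, and the image of $w$ lies in all $n$ groups $R_b(Y)$. By Lemma \ref{centralize}, $\varphi(w)$ centralizes every non-abelian chief factor of $H'$. The elements which do so form a solvable normal subgroup. Thus $w$ is a radical word.

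Suppose that the claim is false. Then for all $H\in\bV$ with $H\onto L^m$ and all distinct $b_1,\dots,b_n$ we have
\begin{equation}\label{commute}
[H,R_{b_1}(H),\dots,R_{b_n}(H)]=1.
\end{equation}
Use Notation \ref{setup} with $A=\{t\}$ and $\pi\colon\mG\onto L^{4n}$. By Lemma \ref{independence}, $K\ne E=\langle K,t\rangle$. Choose an open normal subgroup $N\le E$ of $\mG$ which is maximal subject to $KN\ne E$. We pass to $H=\mG/N$ and keep the names of all elements and subgroups. Let $M\le E$ be a minimal normal subgroup of $H$. Then $KM=E$ and $M\not\le K$.

\emph{Case 1: $M$ is non-abelian.} Take a chief series of $H$ through $E$ and $M$, and let $\Delta$ be as in Lemma \ref{cover}. Let $f,f'\in\Delta$. By Lemma \ref{centralize}, one of the $4n$ groups $R_b(Y)$ fixes the four frames $f,f',ft,f't$. Choose $y\notin Y_0$ in this group. Then $(f,f')t=(f,f')t^y$, and $t^y\in K$. So $t$ preserves every $K$-orbit on $\Delta\times\Delta$. Lemma \ref{cover} now gives $M\le K$, a contradiction.

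\emph{Case 2: $M$ is abelian.} Lemma \ref{cocycles}(1) gives a cocycle $\delta\colon E\to M$ which vanishes on $K$ and has $\delta(t)\ne0$. For each $b$ the group $[M,R_b(H)]$ is $1$ or $M$. So by \eqref{commute} we may renumber the coordinates such that $R_1(H),\dots,R_n(H)$ centralize $M$. Choose $y_b\in R_b(Y)\setminus Y_0$ for $b\le2n$, and $x_b\in R_b(H)$ with $\pi(x_b)=\pi(y_b)$ for $b\le n$.

If $x\in H$ centralizes $M$, then $\gamma^{x-1}(e)=\gamma([e,x^{-1}])$ for every cocycle $\gamma\colon E\to M$. Together with \eqref{commute} this gives
\[
\delta^{(x_n-1)\cdots(x_1-1)}(e)=\delta([e,x_1^{-1},\dots,x_n^{-1}])=0\qquad(e\in E).
\]
By \eqref{inner}, $E$ acts trivially on cocycles modulo coboundaries. Hence $\delta^{(y_n-1)\cdots(y_1-1)}$ is a coboundary. The coboundaries form a quotient of the $Y$-module $M$. This module is annihilated by $(y_{n+1}-1)\cdots(y_{2n}-1)$, by \eqref{commute} and (R2) applied to $M\rtimes Y$. Therefore
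\[
\delta^{(y_n-1)\cdots(y_1-1)(y_{n+1}-1)\cdots(y_{2n}-1)}=0.
\]
Expand the exponent and evaluate at $t$. Every non-empty product $y$ of distinct $y_b$ lies outside $Y_0$, so $\delta^y(t)=\delta(t^{y^{-1}})y=0$. What remains is $\delta(t)=0$, a contradiction.
\end{proof}

We arrive at the main result of this section.

\begin{Thm}\label{radical}
Let $\bV$ be a Hall variety generated by groups with trivial solvable radical. Then $C_2\wr G\in\bV$ for every $G\in\bV$.
\end{Thm}
\begin{proof}
A group with trivial solvable radical is a subdirect product of monolithic groups. So $G$ is a section of a product $G_1\times\dots\times G_r$ of monolithic members of $\bV$. Map some $\wF(B)$ onto this product, and let $R_j$ be the smallest normal subgroup of $\wF(B)$ whose image contains $\soc G_j$. By Corollary \ref{closures} there is a non-trivial $w\in\wF(B')$, with $B'\supseteq B$, in the normal closure of each $R_j$.

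Since the monolithic members generate $\bV$, some morphism $\varphi$ from $\wF(B')$ to a monolithic $G'\in\bV$ has $\varphi(w)\ne1$. Then $\wF(B)\cap\ker\varphi$ contains no $R_j$. Its image in $G_1\times\dots\times G_r$ thus contains no minimal normal subgroup, and so it is trivial. It follows that $G$ is a section of $G'$.

If $C_2\wr G\notin\bV$, then $C_2\wr G'\notin\bV$. Propositions \ref{bounded exists} and \ref{word} then give a radical word, contrary to the hypothesis.
\end{proof}

\section{Hall varieties and arboreous varieties}\label{wreath}

\subsection{Induced modules}
Both characterizations rest on the next proposition. Testing the independence of conjugate subgroups by twisted wreath products is an idea familiar from Haran's work on free profinite groups \cite{Haran}.

Let $G_1,G_2$ be copies of a finite group $G\ne1$. Let $H$ be a pro-$\bV$ group and let $\pi\colon H\onto G_1\times G_2$ have kernel $E$. Let $U\le H$ satisfy $UE=H$, put $D=U\cap E$, and let $U_i$ be the preimage of $G_i$ in $U$. Finally, let $D\le E_1\le E$. For $g=\pi(u)$ with $u\in U$, the subgroup $E_g=E_1^u$ depends only on $g$.

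\begin{Prop}\label{induced}
Suppose that $C_p\wr G\notin\bV$ for all primes $p$, and that
\begin{enumerate}
\item[(a)] the groups $E_g$ generate $E$, but those with $g\ne1$ do not;
\item[(b)] $\langle E_g:g\notin G_1\rangle P=E$ for some prosolvable normal subgroup $P$ of $H$.
\end{enumerate}
Then there are a prime $p$, an irreducible $\Fp E$-module $V$ and a cocycle $\delta\colon E\to V$ such that $\delta$ vanishes on $D$ but not on $E_1$, and the $U_1$-module $\Ind_D^{U_1}V$ is admissible.
\end{Prop}
\begin{proof}
Let $K'=\langle E_g:g\ne1\rangle$. Factor out an open normal subgroup $N\le E$ of $H$ which is maximal subject to $K'N\ne E$. The hypotheses are preserved, $H$ is now finite, and $P\ne1$. Let $M\le P$ be a minimal normal subgroup of $H$. It is an abelian $p$-group for some $p$, and $K'M=E$. By Lemma \ref{cocycles}(1) there are an irreducible $E$-submodule $V$ of $M$ and a cocycle $\delta\colon E\to V$ vanishing on $K'\ge D$ but not on $E_1$.

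For $g=\pi(u)$ with $u\in U$, put $V_g=Vu$ and $\delta_g=\delta^u\colon E\to V_g$. By \eqref{inner} this is independent of $u$. The cocycle $\delta_g$ vanishes on $E_h$ exactly if $h\ne g$. Form the external direct sum $W=\bigoplus_{g\in G_1}V_g$. The group $EU_1$ acts on it, with $h$ mapping the summand $V_g$ to the summand $V_{g\pi(h)}$, and as a $U_1$-module $W$ is $\Ind_D^{U_1}V$. Consider the cocycle
\[
\gamma=(\delta_g)_{g\in G_1}\colon E\to W.
\]
Its restriction to $Z=C_E(M)$ is an $EU_1$-equivariant morphism. If $\gamma(Z)=W$, then $W$ is a normal subgroup of a quotient of $EU_1$. So it is admissible, and we are done.

Suppose that $\gamma(Z)\ne W$. Since $W$ is a direct sum of irreducible $E$-submodules of $M$, some non-zero $E$-morphism $\lambda\colon W\to M$ kills $\gamma(Z)$. It is injective on some summand $V_g$. The cocycle $\varepsilon=\lambda\circ\gamma$ does not vanish on $E_g$, but it vanishes on $Z$ and on all $E_h$ with $h\notin G_1$. By (b) it follows that $P\not\le Z$. So Lemma \ref{cocycles}(2) gives $v\in M$ with $\varepsilon(e)=ve-v$ for all $e\in E$.

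The vector $v$ is fixed by all $E_h$ with $h\notin G_1$, and in particular by $D$, but not by $E_g$. Hence the vectors $vh$, $h\in G_2$, are well defined via $U_2$. The group $E_{gh}$ moves $vh$ and fixes $vh'$ for all $h'\in G_2\setminus\{h\}$. So these vectors are linearly independent, and they span a $U_2$-submodule $\Fp G_2$ of $M$. This gives $C_p\wr G\in\bV$, a contradiction.
\end{proof}

\subsection{Hall varieties}

\begin{Thm}\label{hall}
The following conditions on a non-trivial variety $\bV$ are equivalent:
\begin{enumerate}
\item $\bV$ is Hall;
\item $\bV$ contains a twisted wreath product over each of its members;
\item $\bV$ is freely indexed.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) $\Rightarrow$ (2). Let $G\in\bV$. We may assume that $C_p\wr G\notin\bV$ for all $p$. By Theorem \ref{radical} there is a radical word $w$. After embedding $G$ in a larger member of $\bV$, we may assume that $w$ has a non-trivial value in $G$.

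Use Notation \ref{setup} with $\pi\colon\mG\onto G_1\times G_2$, and put $H=\mG$, $U=Y$ and $E_1=X$. Condition (a) of Proposition \ref{induced} holds by Lemma \ref{independence}(1). The word $w$ has a value $x\in Y$ with $1\ne\pi(x)\in G_2$. Let $P$ be the intersection of $E$ with the normal closure of $x$ in $\mG$; it is prosolvable. Since $[E,x]\le P$, we have $E_g\le E_{g\pi(x)}P$, and $g\pi(x)\notin G_1$ for $g\in G_1$. This proves (b). The admissible induced module given by the proposition yields a twisted wreath product over $G$ in $\bV$.

(2) $\Rightarrow$ (3). Let $G=F/N\in\bV$, where $F$ is the free group on $A$. Then $N$ is free of rank $r=|G|(|A|-1)+1$. Let $W=\Ind_D^UV$ be such that $W\rtimes U\in\bV$ is a twisted wreath product over $G$. Lift $F\onto G$ to a morphism $F\to U$. As an $F$-module, $W$ is then $\Ind_N^FV$. Each of the finitely many cocycles $F\to W$ defines a morphism $F\to W\rtimes U$. Let $N_1\le N$ be the intersection of their kernels, so that $F/N_1\in\bV$.

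Restriction to $N$ followed by the projection $W\to V$ maps the cocycles $F\to W$ onto the cocycles $N\to V$. Indeed, this map is onto on cohomology by Shapiro's lemma, and it is clearly onto on coboundaries. So all $|V|^r$ cocycles $N\to V$ factor through $N/N_1$. A cocycle is determined by its values on generators, and therefore $N/N_1$ needs $r$ generators.

The implication (3) $\Rightarrow$ (1) is part of \eqref{known}.
\end{proof}

\subsection{Arboreous varieties}
For arboreous varieties, Lemma \ref{independence}(2) allows us to shrink $E_1$. This removes the twisting.

\begin{Thm}\label{arboreous}
The following conditions on a non-trivial variety $\bV$ are equivalent:
\begin{enumerate}
\item in every finitely generated free group, each product $H_1\cdots H_n$ of $\bV$-extendible subgroups is closed in the pro-$\bV$ topology;
\item $\bV$ is arboreous;
\item for every $G\in\bV$ there is a prime $p$ such that $C_p\wr G\in\bV$;
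\item $\bV$ is locally extensible.
\end{enumerate}
\end{Thm}
\begin{proof}
The equivalence of (1) and (2) is due to Auinger and Steinberg \cite{AS1}; see also \cite[Theorems 3.5 and 3.9]{Auinger}. The group $G^{A,C_p}$ embeds in $(\Fp G)^{|A|}\rtimes G$ \cite[Section 2.3]{AB}, so (3) implies (4). By \eqref{known}, (4) implies (2).

Assume (2), and suppose that $G\in\bV$ satisfies $C_p\wr G\notin\bV$ for all $p$. Then $G\ne1$. Since $\bV$ is Hall, Theorem \ref{radical} gives a radical word $w\in\wF(A)$. Use Notation \ref{setup} with this alphabet $A$ and with $\pi\colon\mG\onto G_1\times G_2$. The normal closure $P_0$ of $w$ in $\mG$ is prosolvable. Let $U\le Y$ be minimal with $\pi(U)=G_1\times G_2$. By the Frattini argument $D=U\cap Y_0$ is pronilpotent. So $DP_0$ is prosolvable and is normalized by $U$.

Choose a morphism $\theta$ from $\mG$ to a finite group with $\theta(Y)=1$ and $\theta(w)\ne1$. By compactness and Zorn's lemma there is a subgroup $E_1$ which is minimal subject to
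\[
D\le E_1\le\langle D,w\rangle\quad\text{and}\quad\theta(E_1)\ne1.
\]
Let $E'\le DP_0$ be generated by the $U$-conjugates $E_g$ of $E_1$, and let $H=E'U$. The kernel of $\pi$ on $H$ is $E'$. We have $E_1\le X$, and $E_g\le K$ for $g\ne1$. By Lemma \ref{independence}(2), $E_1\cap K\le Y_0\le\ker\theta$, so $E_1\not\le K$. Thus Proposition \ref{induced} applies to $H$, with $P=E'$. Let $V$ and $\delta$ be the module and the cocycle it provides.

If the $D$-module $V$ had a trivial composition factor, then $\Fp G_1$ would be a section of $\Ind_D^{U_1}V$, and $C_p\wr G$ would lie in $\bV$. So it has none. The values of $\delta$ on $E_1$ span a non-zero $E_1$-submodule of $V$. Let $V'$ be an irreducible quotient of this submodule and let $\varepsilon\colon E_1\to V'$ be the resulting cocycle. It is non-zero and vanishes on $D$. Since $D$ has no non-zero fixed vector in $V'$, it is not a coboundary. As $E_1$ is prosolvable, Lemma \ref{cocycles}(2) shows that $\varepsilon$ does not vanish on $C_{E_1}(V')$. By irreducibility it maps this subgroup onto $V'$.

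Let $E_1$ act on the set $V'$ by $v*e=ve+\varepsilon(e)$. The induced group contains all translations and $V'$ is irreducible, so this action is primitive. The stabilizer $E_0$ of $0$ is therefore a maximal subgroup of $E_1$, and it contains $D$. The minimality of $E_1$ gives $\theta(E_0)=1$. Hence $E_0=E_1\cap\ker\theta$ is normal in $E_1$ and fixes every point. But then $D$ acts trivially on $V'$, a contradiction.
\end{proof}

\subsection{Applications and discussion}
Let $\mathbf J$ be the variety of finite $\mathcal J$-trivial monoids, and let $\mathbf{PV}$ be generated by the power monoids of the groups in $\bV$. We write $*$ and $\malcev$ for the semidirect and the Mal'cev product. Auinger and Steinberg proved that $\mathbf{PV}=\mathbf J*\bV$ exactly if $\bV$ is Hall \cite{AS2}, and that $\mathbf J*\bV=\mathbf J\malcev\bV$ exactly if $\bV$ is arboreous \cite{AS1}. So our theorems solve both equations in terms of finite groups.

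\begin{Cor}
A non-trivial variety $\bV$ satisfies $\mathbf J*\bV=\mathbf J\malcev\bV$ if and only if every $G\in\bV$ admits a prime $p$ with $C_p\wr G\in\bV$. It satisfies $\mathbf{PV}=\mathbf J*\bV$ if and only if it contains a twisted wreath product over each of its members.
\end{Cor}

Let $\mathbf G_p$ be the variety of finite $p$-groups. By the Kaloujnine--Krasner embedding and induction, $\bV=\mathbf G_p*\bV$ holds exactly if $C_p\wr G\in\bV$ for all $G\in\bV$.

\begin{Cor}
\begin{enumerate}
\item If only finitely many primes divide the orders of the members of $\bV$, then $\bV$ is arboreous if and only if $\bV=\mathbf G_p*\bV$ for some $p$.
\item If $\bV$ is generated by groups with trivial solvable radical, then each of the four properties is equivalent to $\bV=\mathbf G_2*\bV$.
\end{enumerate}
\end{Cor}
\begin{proof}
In (1), if each of the finitely many primes $p$ admits $G_p\in\bV$ with $C_p\wr G_p\notin\bV$, then $\prod_pG_p$ violates Theorem \ref{arboreous}(3). The converse is clear. Statement (2) follows from Theorems \ref{radical}, \ref{hall} and \ref{arboreous}.
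\end{proof}

The examples of \cite{AB} show that Theorems \ref{radical}, \ref{hall} and \ref{arboreous} all need closure under subgroups. We have not addressed whether a Hall variety must be arboreous; by our theorems this amounts to asking whether the twisting can always be avoided. Nor have we addressed whether ``extendible'' can be replaced by ``closed'' in Theorem \ref{arboreous}(1) for Hausdorff topologies \cite[Problem 2]{AB}. Finally, our proofs use direct powers throughout, which suggests the following question.

\begin{Problem}
Let $G$ be a finite quotient of an infinite finitely generated profinite group $\mG$ with tree-like Cayley graph. Is $C_p\wr G$ a section of $\mG$ for some prime $p$?
\end{Problem}

\end{document}
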